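# Path bases of Brauer and BMW algebras without straightening

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Enyang's theorem that the Birman–Murakami–Wenzl (BMW) and Brauer algebras have integral cellular bases, indexed by paths, which are compatible with restriction and on which the Jucys–Murphy elements act triangularly. We show that the path elements are linearly independent over every field, and then count them. The proof starts from the diagram basis and assumes no cellularity, branching or semisimplicity theorem, even for Hecke algebras.

## 1. Introduction

The theorem and corollary in §2 are the main results of Enyang [E]: Theorems 5.9, 6.1, 7.8, 8.2 and 8.5, and their Brauer analogues in §§9–11.

**Known proofs.** Enyang's proof uses an earlier cellular basis, Murphy's semistandard basis of permutation modules, the restriction theorem for Hecke cell modules, Wenzl's semisimple branching rule, and long braid computations.

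The simplest complete route I know is that of Goodman–Graber [GG1, GG2] and Enyang–Goodman [EG], with dominance triangularity supplied by Bowman–Enyang–Goodman [BEG].

- It starts from Murphy's basis, generic semisimplicity, and the cell filtrations of both restricted and induced cell modules of Hecke algebras.
- It transports these through the Jones basic construction with the loop parameter inverted.
- A separate argument then descends to the integral ground ring.

For Brauer algebras one can instead use a short exact sequence of diagram modules [DWH, RSo], but this again reduces to the two branching theorems for symmetric groups. The Hecke results are themselves delicate: the textbook proof of the restriction theorem had a gap, repaired in [GKT] (see also [Ma]).

**What is new.** The proofs above need a straightening or filtration theorem to show that the path elements span. Here spanning follows from independence and a count. Adding and removing a box are both handled by computing one coefficient of a Young symmetriser (Lemma 3).

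The only result on tangle algebras that we import is their diagram basis. Cellularity, Murphy's basis and the Hecke restriction theorem (the case $|\lambda|=n$) are consequences. The BMW and Brauer algebras are treated together, and the loop parameter is never inverted.

**One correction.** The construction involves a choice of lifts at each step. Enyang's induction gives triangularity in reverse lexicographic order, although he states it for dominance order (compare [GG2, BEG]). We prove the former for all lifts and the latter for the product lifts of [EG, BEG]. Appendix A shows that dominance triangularity is false for the re-expanded lifts prescribed in [E, §6], so this distinction is necessary.

**Borrowed ideas.** Lemma 2 is classical (see [DJ] for Hecke algebras), as is testing row symmetrisers against column antisymmetrisers [J, Mu]. Bending the last strand is the idea behind the exact sequence of [DWH]. The count is Stanley's [S]. The use of a central element in §6 follows [E, GG2], and the use of identity (2) to obtain dominance follows [BEG].

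## 2. The theorem

There are two cases.

- **BMW:** $R=\mathbb Z[q^{\pm1},r^{\pm1},(q-q^{-1})^{-1}]$ and $\delta=1+\frac{r-r^{-1}}{q-q^{-1}}$.
- **Brauer:** $R=\mathbb Z[\delta]$ and $q=r=1$.

Let $K(l,n)$ be the $R$-span of tangle diagrams with $l$ top and $n$ bottom endpoints, modulo regular isotopy and Kauffman's local relations. These say that $T-T^{-1}=(q-q^{-1})(1-E)$, that a curl is $r^{\pm1}$ (with $TE=r^{-1}E$), and that a circle is $\delta$.

The product $uv$ places $u$ above $v$, and $u\sqcup v$ places them side by side. Turning a tangle over about a horizontal axis gives an anti-involution $*$ fixing the usual generators $T_i,E_i$. The algebra $B_n=K(n,n)$ is the BMW or Brauer algebra [Mo], and $B_{n-1}\subset B_n$ via $b\mapsto b\sqcup1$. For $w\in S_n$, let $T_w$ be the positive permutation braid.

**Partitions and paths.** Let $\Lambda_n$ be the set of partitions of $n,n-2,\dots$. Write $\nu\unrhd\lambda$ if $|\nu|<|\lambda|$, or if $|\nu|=|\lambda|$ and $\nu$ dominates $\lambda$. For $\mu\in\Lambda_{n-1}$ and $\lambda\in\Lambda_n$, write $\mu\to\lambda$ if they differ by one box. For fixed $\lambda$, these $\mu$ are totally ordered by $\unrhd$.

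A *path of shape* $\lambda$ is a sequence $t=(\varnothing=t(0)\to\dots\to t(n)=\lambda)$. Deleting its last step gives $t'$. For paths of the same shape there are two orders:

- $s\unrhd t$ if $s(j)\unrhd t(j)$ for all $j$;
- $s\succ t$ if $s(j)\rhd t(j)$ at the last index where they differ.

**Cell modules.** Throughout, $\lambda\in\Lambda_n$ has size $k=n-2f$. Let $S_\lambda\subset S_k$ be the Young subgroup, and let $\cap^f\in K(0,2f)$ consist of $f$ caps side by side. Put

$$x_\lambda=\sum_{w\in S_\lambda}q^{\ell(w)}T_w,\qquad c_\lambda=\cap^f\sqcup1_k\in K(k,n),\qquad m_\lambda=c_\lambda^*x_\lambda c_\lambda .$$

Let $\check B^\lambda=\sum_{\nu\rhd\lambda}B_nm_\nu B_n$. Let $\bar m_\lambda$ be the class of $m_\lambda$ modulo $\check B^\lambda$, and put $S^\lambda=\bar m_\lambda B_n$.

**Branching factors.** Suppose $\beta\vdash p$ is obtained from a partition $\alpha$ by adding a box $\square$. Number the boxes of $\beta$ along the rows. Let $a$ be the number of $\square$, and $a_0$ that of the first box in its row. Put

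$$A_{\alpha\beta}=T_aT_{a+1}\cdots T_{p-1},\qquad U_{\alpha\beta}=\sum_{i=a_0}^{a}q^{a-i}\,T_iT_{i+1}\cdots T_{p-1},$$

where empty products are $1$. Let $x^\circ$ be the part of the sum $x_\beta$ over the stabiliser of $a$. Coset decomposition gives $x_\beta=\sum_{i=a_0}^aq^{a-i}T_i\cdots T_{a-1}\,x^\circ$. The braid relations give $x^\circ A_{\alpha\beta}=A_{\alpha\beta}x_\alpha$. Hence

$$x_\beta A_{\alpha\beta}=U_{\alpha\beta}\,x_\alpha. \tag{1}$$

For $\mu\to\lambda$ define

$$d_\mu^\lambda=\begin{cases}1_{2f}\sqcup A_{\mu\lambda},&|\mu|=k-1,\\ E_{2f}E_{2f+1}\cdots E_{n-1}\,(1_{2f-2}\sqcup U_{\lambda\mu}^*),&|\mu|=k+1.\end{cases}$$

Applying (1), after sliding $x_\lambda$ along the through strands in the second case, we get

$$m_\lambda d_\mu^\lambda=\begin{cases}(1_{2f}\sqcup U_{\mu\lambda})\,m_\mu,&|\mu|=k-1,\\ E_{2f-1}E_{2f}\cdots E_{n-1}\,(1_{2f-2}\sqcup A_{\lambda\mu}^*)\,m_\mu,&|\mu|=k+1.\end{cases} \tag{2}$$

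In particular $\bar m_\lambda d_\mu^\lambda$ is exactly Enyang's element $y_\mu^\lambda$.

A *system of lifts* assigns an element $b_t\in B_n$ to each path $t$ of each length $n$, with $b_t=1$ for $n=0$ and

$$m_\lambda b_t\equiv m_\lambda d_\mu^\lambda\,b_{t'}\pmod{\check B^\lambda},\qquad \lambda=t(n),\ \mu=t(n-1).$$

The *product lifts* are $b_t=d_\mu^\lambda b_{t'}$. For paths $s,t$ of shape $\lambda$, put $m_t=\bar m_\lambda b_t$ and $m_{st}=b_s^*m_\lambda b_t$.

**Jucys–Murphy elements.** The content $\operatorname{ct}\square$ of a box is its column index minus its row index. Let $\operatorname{ct}\lambda$ be the sum of the contents of the boxes of $\lambda$. Define:

| | BMW | Brauer |
|---|---|---|
| $L_1$ | $1$ | $0$ |
| $L_{j+1}$ | $T_jL_jT_j$ | $T_jL_jT_j+T_j-E_j$ |
| $Z_n$ | $L_1\cdots L_n$ | $L_1+\dots+L_n$ |
| $P_t(j)$, if step $j$ adds $\square$ | $q^{2\operatorname{ct}\square}$ | $\operatorname{ct}\square$ |
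| $P_t(j)$, if step $j$ removes $\square$ | $r^{-2}q^{-2\operatorname{ct}\square}$ | $1-\delta-\operatorname{ct}\square$ |
| $\omega_\lambda$ | $r^{-2f}q^{2\operatorname{ct}\lambda}$ | $f(1-\delta)+\operatorname{ct}\lambda$ |

Write $P_t=(P_t(1),\dots,P_t(n))$.

**Theorem.** *The following hold for every system of lifts.*

**(a)** *The $m_{st}$ form a cellular $R$-basis of $B_n$ with cell modules $S^\lambda$. Explicitly, $m_{st}^*=m_{ts}$, the $m_{st}$ of shape $\rhd\lambda$ span $\check B^\lambda$, and the $m_t$ of shape $\lambda$ form a basis of $S^\lambda$. If $m_tb=\sum_u\xi_um_u$, then $m_{st}b\equiv\sum_u\xi_um_{su}$ modulo $\check B^\lambda$.*

**(b)** *For $\mu\to\lambda$, let $N^\mu$ and $\check N^\mu$ be the $B_{n-1}$-submodules of $S^\lambda$ generated by the $\bar m_\lambda d_\nu^\lambda$ with $\nu\unrhd\mu$ and $\nu\rhd\mu$ respectively. Then $N^\mu$ has basis $\{m_t:t(n-1)\unrhd\mu\}$, and*

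$$N^\mu/\check N^\mu\cong S^\mu,\qquad \bar m_\lambda d_\mu^\lambda b\mapsto\bar m_\mu b\quad(b\in B_{n-1}).$$

*In particular, arbitrary bases of the $S^\mu$ lift to a basis of $S^\lambda$.*

**(c)** *For $1\le j\le n$,*

$$m_tL_j\in P_t(j)\,m_t+\sum_{s\succ t}R\,m_s .$$

*For the product lifts, the sum may be restricted to $s\rhd t$.*

**Corollary.** *Specialise along a homomorphism from $R$ to a field $\Bbbk$.*

1. *If $P_s\ne P_t$ in $\Bbbk^n$ whenever $s(n)\rhd t(n)$, then $\Bbbk\otimes B_n$ is semisimple.*
2. *If there is a nonzero homomorphism $\Bbbk\otimes S^\lambda\to\Bbbk\otimes S^\nu$, then $\omega_\lambda=\omega_\nu$ in $\Bbbk$.*

Necessary and sufficient semisimplicity criteria are also known (see [RSi, GW]). They are not part of Enyang's theorem and are not reproved here.

## 3. Diagrams

Call a diagram *reduced* if it has no closed components or self-crossings, and any two strands cross at most once. We use the basis theorem of Morton and Traczyk (see [Mo, §2.3 and Theorem 4.2]):

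> Reduced diagrams, one for each perfect matching of the endpoints, form a basis of $K(l,n)$.

The reference takes $l=n$ and descending diagrams. Bending strands removes the first restriction. The second is immaterial, since switching a crossing changes a diagram only by diagrams with fewer crossings. In particular, $B_n$ is free of rank $(2n-1)!!$.

Let $D(k,n)$ contain one reduced diagram for each matching that joins all $k$ top points, in order, to bottom points. Choose these so that $D(k-1,n-1)\sqcup1\subseteq D(k,n)$. Let $K_{<j}$ denote the span of the diagrams that factor through fewer than $j$ points.

**Lemma 1.** *The diagrams $u^*T_wv$, with $k\geq0$, $u\in D(k,l)$, $w\in S_k$ and $v\in D(k,n)$, form a basis of $K(l,n)$. Those with $k<j$ span $K_{<j}$.*

*Proof.* They are reduced and realise each matching once, which proves the first claim.

For the second, use induction on $j$. Given $u\in K(j,l)$ and $v\in K(j,n)$, expand both in the basis. In $u^*v$, expand the resulting middle factors $T_w^*T_{w'}$ in the basis of $K(j,j)$. Each term is now a basis element with $k=j$, or lies in $K_{<j}$. ∎

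Put $W(k,n)=K(k,n)/K_{<k}$. Then $H_k=W(k,k)$ is the Hecke algebra: it has basis $\{T_w\}$, and $T_i^2=1+(q-q^{-1})T_i$. By Lemma 1, $W(k,n)$ is an $(H_k,B_n)$-bimodule that is free over $H_k$ with basis $D(k,n)$.

## 4. Young symmetrisers

Give $H_k$ the bilinear form for which the $T_w$ are orthonormal. Left and right multiplication by $T_i$ have symmetric matrices, so

$$\langle h_1hh_2,h'\rangle=\langle h,h_1^*h'h_2^*\rangle. \tag{3}$$

Hence the orthogonal projection $\mathcal E:H_k\to H_{k-1}$ is a map of $H_{k-1}$-bimodules.

For $\lambda\vdash k$, let $g_\lambda=T_{w_\lambda}$ be the positive permutation braid with one strand for each box of $\lambda$. This strand joins the box's position in column order, at the top, to its position in row order, at the bottom. With $\lambda'$ the conjugate partition, put

$$y_\lambda=\sum_{w\in S_{\lambda'}}(-q)^{-\ell(w)}T_w,\qquad z_\lambda=y_\lambda g_\lambda x_\lambda\in H_k .$$

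**Lemma 2.** *Let $\lambda,\nu\vdash k$. Then $y_\lambda H_kx_\nu=0$ unless $\nu\unlhd\lambda$, and*

$$y_\lambda hx_\lambda=\langle h,z_\lambda\rangle\,z_\lambda\qquad(h\in H_k).$$

*Moreover, $z_\lambda$ is $g_\lambda$ plus a combination of longer $T_w$.*

*Proof.* We have $y_\lambda T_i=-q^{-1}y_\lambda$ for $s_i\in S_{\lambda'}$, and $T_ix_\nu=qx_\nu$ for $s_i\in S_\nu$. So first consider $y_\lambda T_wx_\nu$ with $w$ shortest in $S_{\lambda'}wS_\nu$.

Divide the top points into blocks of sizes $\lambda'_j$ and the bottom points into blocks of sizes $\nu_i$. The double coset is determined by the numbers $M_{ij}$ of strands from top block $j$ to bottom block $i$.

If some $M_{ij}\ge2$, two of these strands are adjacent at both ends. Sliding a crossing along them gives $-q^{-1}y_\lambda T_wx_\nu=q\,y_\lambda T_wx_\nu$. Since $H_k$ is torsion-free, $y_\lambda T_wx_\nu=0$.

Otherwise, for every $i$,

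$$\nu_1+\dots+\nu_i\le\sum_j\min(i,\lambda'_j)=\lambda_1+\dots+\lambda_i,$$

so $\nu\unlhd\lambda$. If $\nu=\lambda$, equality forces $M$ to be the indicator matrix of the Young diagram of $\lambda$, so $w=w_\lambda$.

The products $uw_\lambda v$, with $u\in S_{\lambda'}$ and $v\in S_\lambda$, are distinct and their lengths add. Thus $T_{uw_\lambda v}$ has coefficient $(-q)^{-\ell(u)}q^{\ell(v)}$ in $z_\lambda$. Also $y_\lambda T_{uw_\lambda v}x_\lambda$ is this same scalar times $z_\lambda$. The remaining claims follow. ∎

The next lemma is the main step.

**Lemma 3.** *Let $\beta\vdash p$ be obtained from $\alpha$ by adding a box $\square$. There are $F,G\in H_p$ with the following properties.*

**(i)** *If $\gamma$ is $\beta$ minus a box, then $\mathcal E(Fz_\beta A_{\gamma\beta})$ equals $z_\alpha$ for $\gamma=\alpha$, and $0$ for $\gamma\rhd\alpha$.*

**(ii)** *If $\gamma$ is $\alpha$ plus a box, then $Gz_\alpha U_{\alpha\gamma}^*$ equals $z_\beta$ for $\gamma=\beta$, and $0$ for $\gamma\rhd\beta$.*

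*Proof.* Let $a$ and $a'$ be the positions of $\square$ in the row and column orders of $\beta$. Put $F=(T_{a'}\cdots T_{p-1})^{-1}$.

Let $y^\circ$ be the part of $y_\beta$ over the stabiliser of $a'$. As in the proof of (1), $y_\beta\in y^\circ H_p$ and $Fy^\circ=y_\alpha F$. So there is $G\in H_p$ with

$$Fy_\beta=y_\alpha G^*,\qquad\text{equivalently}\qquad Gy_\alpha=y_\beta F^* .$$

Consider the braid

$$g=F^*g_\alpha A_{\alpha\beta}^*=T_{a'}^{-1}\cdots T_{p-1}^{-1}\;g_\alpha\;T_{p-1}\cdots T_a .$$

It is $g_\alpha$ with one extra strand, running from $a'$ to $a$ in a separate layer. Deleting the strand of $\square$ from $g_\beta$ also leaves $g_\alpha$. Hence $g$ is isotopic to $g_\beta$ with some crossings on that strand switched.

Since $T_i^{-1}=T_i-(q-q^{-1})$ in $H_p$, the element $g$ is $g_\beta$ plus a combination of shorter $T_w$. But $z_\beta$ is $g_\beta$ plus a combination of longer ones. Therefore

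$$\langle g,z_\beta\rangle=1 .$$

By (1),

$$Gz_\alpha U_{\alpha\gamma}^*=y_\beta\,(F^*g_\alpha A_{\alpha\gamma}^*)\,x_\gamma,$$

so (ii) follows from Lemma 2. Again by (1),

$$\mathcal E(Fz_\beta A_{\gamma\beta})=y_\alpha\,\mathcal E(G^*g_\beta U_{\gamma\beta})\,x_\gamma .$$

By Lemma 2 this vanishes for $\gamma\rhd\alpha$ and is a multiple of $z_\alpha$ for $\gamma=\alpha$. The multiple is the coefficient of $g_\alpha$, which by (3) is $\langle g_\alpha,Fz_\beta A_{\alpha\beta}\rangle=\langle g,z_\beta\rangle=1$. ∎

## 5. Bases and restriction

Put $v_\lambda=z_\lambda c_\lambda\in W(k,n)$. Its coefficient at the basis element $g_\lambda c_\lambda$ is $1$. We construct two linear maps. The first removes the last step of a path, and the second separates the two halves of $m_{st}$.

**Lemma 4.** *For each $\mu\to\lambda$ there is an $R$-linear map $\pi_\mu:W(k,n)\to W(|\mu|,n-1)$ such that, for $b\in B_{n-1}$ and $\nu\to\lambda$,*

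$$\pi_\mu(v_\lambda d_\nu^\lambda b)=\begin{cases}v_\mu b,&\nu=\mu,\\0,&\nu\rhd\mu.\end{cases}$$

*Proof.* If $|\nu|=k-1$, then

$$v_\lambda d_\nu^\lambda b=z_\lambda A_{\nu\lambda}\,(c_\nu b\sqcup1). \tag{4}$$

*Case $|\mu|=k-1$.* Take $F$ from Lemma 3 for $\mu\subset\lambda$. Define

$$\pi_\mu\big(h\,(v\sqcup1)\big)=\mathcal E(Fh)\,v\qquad(h\in H_k,\ v\in D(k-1,n-1)),$$

and let $\pi_\mu$ vanish on $H_ku$ for all other $u\in D(k,n)$. Since $\mathcal E$ is right $H_{k-1}$-linear, the displayed formula holds for all $v\in W(k-1,n-1)$. Every $\nu\to\lambda$ with $\nu\unrhd\mu$ has size $k-1$, so (4) and Lemma 3(i) give the result.

*Case $|\mu|=k+1$.* Let $\rho$ bend the last bottom endpoint of a diagram around the right side, so that it becomes the last top endpoint. For composable diagrams,

$$\rho\big(hv(b\sqcup1)\big)=(h\sqcup1)\,\rho(v)\,b .$$

Thus $\rho(K_{<k})\subseteq K_{<k+1}$, and $\rho$ induces a map $W(k,n)\to W(k+1,n-1)$. This map kills (4), whose image factors through $k-1$ points.

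If $|\nu|=k+1$, then $c_\lambda E_{2f}\cdots E_{n-1}=\cap^{f-1}\sqcup1_k\sqcup\cap$, which $\rho$ sends to $c_\nu$. Hence

$$\rho(v_\lambda d_\nu^\lambda b)=z_\lambda U_{\lambda\nu}^*\,c_\nu b .$$

Take $G$ from Lemma 3 for $\lambda\subset\mu$, and put $\pi_\mu(v)=G\rho(v)$. Lemma 3(ii) gives the result. ∎

**Lemma 5.** *There is an $R$-linear map $\Phi_\lambda:B_n\to W(k,n)\otimes_RW(k,n)$ that kills $B_nm_\nu B_n$ unless $\nu\unlhd\lambda$, and satisfies*

$$\Phi_\lambda(b^*m_\lambda b')=v_\lambda b\otimes v_\lambda b'\qquad(b,b'\in B_n).$$

*Proof.* For $u,v\in W(k,n)$, put

$$\psi(u,v)=\sum_{w\in S_k}T_wu\otimes y_\lambda T_wv .$$

By (3), $\sum_wT_wh\otimes T_w=\sum_wT_w\otimes T_wh^*$ for $h\in H_k$. Hence $\psi(hu,v)=\psi(u,h^*v)$.

On the basis of Lemma 1, define $\Phi_\lambda(u^*T_wv)=\psi(u,T_wv)$ if there are exactly $k$ through strands, and $0$ otherwise. Then $\Phi_\lambda$ kills $K_{<k}$, which contains $B_nm_\nu B_n$ whenever $|\nu|<k$. Expanding in the $H_k$-basis $D(k,n)$ shows that $\Phi_\lambda(u^*v)=\psi(u,v)$ for all $u,v\in K(k,n)$. So for $|\nu|=k$,

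$$\Phi_\lambda(b^*m_\nu b')=\sum_wT_wc_\nu b\otimes y_\lambda T_wx_\nu c_\nu b' .$$

By Lemma 2 this is zero unless $\nu\unlhd\lambda$. For $\nu=\lambda$ it equals

$$\sum_w\langle T_w,z_\lambda\rangle\,T_wc_\lambda b\otimes z_\lambda c_\lambda b'=v_\lambda b\otimes v_\lambda b'.\qquad∎$$

The map $\Phi_\lambda$ kills $\check B^\lambda$, and $\Phi_\lambda(m_\lambda b)=v_\lambda\otimes v_\lambda b$. Taking the coefficient of $g_\lambda c_\lambda$ in the first factor therefore gives a well-defined $B_n$-module map

$$\theta:S^\lambda\to W(k,n),\qquad\bar m_\lambda b\mapsto v_\lambda b .$$

Put $v_t=\theta(m_t)$. Then $v_t=v_\lambda b_t=v_\lambda d^\lambda_{t(n-1)}b_{t'}$.

**Proof of (a).** In Steps 1 and 2, extend scalars along an arbitrary homomorphism from $R$ to a field.

*Step 1: the $v_t$ of shape $\lambda$ are independent.* Use induction on $n$, the case $n=0$ being trivial. Given a nontrivial relation, let $\mu$ be the least dominant of the partitions $t(n-1)$ that occur. By Lemma 4, applying $\pi_\mu$ gives a nontrivial relation among the $v_{t'}$ of shape $\mu$. This contradicts the induction hypothesis.

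*Step 2: the $m_{st}$ are independent.* Let $b=\sum\xi_{st}m_{st}$ be a nontrivial combination, and let $\lambda$ be minimal among the shapes that occur. By Lemma 5 and Step 1,

$$\Phi_\lambda(b)=\sum_{s(n)=t(n)=\lambda}\xi_{st}\,v_s\otimes v_t\ne0. \tag{5}$$

*Step 3: the count.* Let $w_l$ be the number of walks of length $l$ from $\varnothing$ to $\varnothing$ in Young's lattice. There are $w_{2n}$ pairs $(s,t)$.

The operators $\mathsf U$ and $\mathsf D$ that add and remove a box in all possible ways satisfy $\mathsf{DU}-\mathsf{UD}=1$ and $\mathsf D\varnothing=0$. With $X=\mathsf U+\mathsf D$, this gives $\mathsf DX^{l-1}\varnothing=(l-1)X^{l-2}\varnothing$. Taking the coefficient of $\varnothing$ gives $w_l=(l-1)w_{l-2}$. Hence $w_{2n}=(2n-1)!!$, which is the rank of $B_n$.

So the matrix expressing the $m_{st}$ in the diagram basis is square. By Step 2, its determinant lies in no maximal ideal of $R$. Therefore the $m_{st}$ form an $R$-basis.

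*Step 4: cellularity.* Expand $b\in B_nm_\nu B_n$ in this basis. By (5) over the fraction field and Lemma 5, every minimal shape that occurs is $\unrhd\nu$. Hence every shape that occurs is $\unrhd\nu$.

It follows that $\check B^\lambda$ is spanned by the $m_{st}$ of shape $\rhd\lambda$. Likewise, those of shape $\lambda$ give a basis of $(B_nm_\lambda B_n+\check B^\lambda)/\check B^\lambda$. The map $\Phi_\lambda$ sends this module isomorphically onto the span of the $v_s\otimes v_t$.

Restricting to $S^\lambda$, we see that $\theta$ is injective and that its image lies in the span of the $v_t$. So the $m_t$ form a basis of $S^\lambda$. The rule for $m_{st}b$ follows by multiplying $m_tb=\sum\xi_um_u$ on the left by $b_s^*$. Finally, $m_\lambda^*=m_\lambda$ gives $m_{st}^*=m_{ts}$. ∎

**Proof of (b).** Identify each cell module with its image under $\theta$. Clearly $m_t\in N^\mu$ if $t(n-1)\unrhd\mu$.

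Conversely, expand a nonzero $v\in N^\mu$ in the $m_t$, and let $\nu$ be the least dominant $t(n-1)$ that occurs. Then $\pi_\nu(v)\neq0$, as in Step 1. Since $\pi_\nu$ kills $N^\mu$ when $\nu\lhd\mu$, we have $\nu\unrhd\mu$. This gives the stated basis of $N^\mu$.

By Lemma 4, $\pi_\mu$ restricts to a $B_{n-1}$-module map $N^\mu\to S^\mu$ that kills $\check N^\mu$. It sends the basis $\{m_t:t(n-1)=\mu\}$ of the quotient to the basis $\{m_{t'}\}$ of $S^\mu$. ∎

## 6. Jucys–Murphy elements

**Lemma 6.** *The element $Z_n$ is central in $B_n$ and acts on $S^\lambda$ by $\omega_\lambda$.*

*Proof.* For $n\ge2$ let $c=\cap\sqcup1_{n-2}$. Directly from the diagrams, $cL_2=r^{-2}c$ in the BMW case and $cL_2=(1-\delta)c$ in the Brauer case. In both cases $cL_3=L_1c$, and the recursion then gives $cL_{j+2}=L_jc$. Hence

$$cZ_n=r^{-2}Z_{n-2}\,c,\qquad\text{respectively}\qquad cZ_n=(1-\delta+Z_{n-2})\,c. \tag{6}$$

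In the BMW case $Z_n$ is the full twist, which commutes with the generators $T_i$. In the Brauer case $Z_n$ is the sum of the distinct $S_n$-conjugates of $T_1-E_1$, so it commutes with $S_n$. It also commutes with $E_1=c^*c$, since (6) shows that $E_1Z_n$ is fixed by $*$.

Since $Z_k$ is central, Lemma 2 gives $z_\lambda Z_k=\omega z_\lambda$ in $H_k$, where $\omega=\langle g_\lambda Z_k,z_\lambda\rangle$. By (6) and the isomorphism $S^\lambda\cong v_\lambda B_n$, it remains to show that $\omega=q^{2\operatorname{ct}\lambda}$, respectively $\operatorname{ct}\lambda$.

*Brauer case.* In $H_k=RS_k$, the element $Z_k$ is the sum of all transpositions. The coefficient of $g_\lambda\cdot(i\,j)$ in $z_\lambda$ is $1$ if boxes $i,j$ share a row, and $-1$ if they share a column. Otherwise it is $0$, because the matrix $M$ of Lemma 2 changes. So $\omega$ is the number of pairs of boxes in a common row minus the number in a common column. This is $\operatorname{ct}\lambda$.

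*BMW case.* The element $Z_k^{-1}$ also acts on $z_\lambda$ by a scalar in $\mathbb Z[q^{\pm1}]$. So $\omega$ is a unit of that ring, say $\omega=\pm q^e$. In $H_k$, induction on $j$ gives

$$L_j=1+(q-q^{-1})\sum_{i<j}T_{(i\,j)}.$$

At $q=1$ we therefore have $\omega=1$ and, by the previous paragraph, $d\omega/dq=2\operatorname{ct}\lambda$. Thus $\omega=q^{2\operatorname{ct}\lambda}$. ∎

In particular the $L_j$ commute, since $L_j=Z_jZ_{j-1}^{-1}$, respectively $Z_j-Z_{j-1}$.

**Proof of (c).** For $j<n$, the first assertion follows from (b) by induction on $n$. For $j=n$, put $\mu=t(n-1)$. By Lemma 6, $L_n$ preserves the filtration in (b). It acts on $N^\mu/\check N^\mu$ by $\omega_\lambda/\omega_\mu$, respectively $\omega_\lambda-\omega_\mu$, and this scalar is $P_t(n)$.

Now take the product lifts and work over the fraction field of $R$. The tuple $P_s$ determines $s$. Indeed, $r$ or $\delta$ distinguishes removing from adding, and an addable or removable box of a partition is determined by its content. So $S^\lambda$ has a basis of joint eigenvectors $e_s$ with distinct weights $P_s$.

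Fix $t$ and $j$. Iterating (2) gives

$$m_\lambda b_t\in B_n\,m_{t(j)}\,B_j. \tag{7}$$

Hence the right $B_j$-module $m_tB_j$ is a subquotient of $\sum_{\nu\unrhd t(j)}B_jm_\nu B_j$. By (a), this ideal is filtered by cell modules $S^\nu$ with $\nu\unrhd t(j)$. So every weight of $(L_1,\dots,L_j)$ on $m_tB_j$ is $P_u$ for a path $u$ of length $j$ with $u(j)\unrhd t(j)$.

If $e_s$ occurs in $m_t$, then $(P_s(1),\dots,P_s(j))$ is such a weight, so $s(j)\unrhd t(j)$. As $j$ was arbitrary, $s\unrhd t$. Therefore

$$\operatorname{span}\{m_s:s\unrhd t\}\subseteq\operatorname{span}\{e_s:s\unrhd t\}. \tag{8}$$

The dimensions agree, so equality holds. The left side is thus stable under every $L_j$, which proves the second assertion. ∎

**Proof of the Corollary.** Part 2 is immediate from Lemma 6.

For part 1 we use a general fact [GL, Proposition 3.6 and Theorem 3.8]. If a cellular algebra over a field is not semisimple, then two cell modules $S^\lambda,S^\nu$ with $\lambda\rhd\nu$ share a composition factor. By (c), that factor contains a joint eigenvector of the $L_j$. Its weight equals both some $P_s$ with $s(n)=\lambda$ and some $P_t$ with $t(n)=\nu$, contrary to the hypothesis. ∎

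In the BMW case, $P_s$ still determines $s$ over $\Bbbk$ unless $q$ is a root of unity or $r=\pm q^i$ for some integer $i$. Outside these cases the algebra is therefore semisimple.

The proof is now complete. The two appendices only compare our formulation with the wording of [E].

## Appendix A. Dominance depends on the lifts

Enyang chooses $b_t$ by re-expanding $\bar m_\lambda d_\mu^\lambda b_{t'}$ in the standard-tableau basis of $S^\lambda$. This is a system of lifts, so (a), (b) and the first assertion of (c) apply to it. We show that the dominance assertion fails for it.

Work in the Brauer case, over the fraction field. For $f=1$ and a permutation $w$, the element $m_\lambda w$ is determined by its bottom arc $ij$ and a tabloid on the other bottom points. We write it as $\{\text{row 1}\mid\text{row 2}\}_{ij}$. Consider the path

$$t:\quad\varnothing,\ (1),\ (1,1),\ (2,1),\ (2,2),\ (3,2),\ (2,2),\ (3,2).$$

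At level 5 its vector is $\{135|24\}$. At level 6 it is

$$\{13|24\}_{56}+\{15|24\}_{36}+\{35|24\}_{16}.$$

In the two-dimensional module of shape $(2,2)$, the two rows of a tabloid may be exchanged, and the three pairings of four letters sum to zero. Re-expanding in standard tableaux and then adding $7$ gives

$$m_t=\{137|24\}_{56}-\{127|45\}_{36}-\{147|25\}_{36}+\{247|35\}_{16}.$$

Let $\varepsilon$ be the antisymmetriser on $\{1,2,5\}$. The component of $m_t\varepsilon$ with arc $56$ is

$$\{137|24\}-\{237|14\}-\{247|13\}+\{147|23\}.$$

This is nonzero in the cell module. Indeed, it pairs to $-2$ with the polytabloid whose signed second rows are $\{13\}-\{23\}-\{17\}+\{27\}$.

Suppose Enyang's basis were dominance triangular. Then $m_t$ would lie in the span of the $e_s$ with $s\unrhd t$. By (8), this is the span of the product-lift vectors with $s\unrhd t$. By (7), each of those is represented in $B_7m_\nu B_5$ with $\nu\unrhd(3,2)$.

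Work modulo diagrams having a bottom arc inside $\{1,\dots,5\}$. If $|\nu|<5$, the representative is zero. If $|\nu|=5$, then $\nu$ has at most two rows, so $\varepsilon$ kills the representative. Thus $m_t\varepsilon$ would have no component with arc $56$, a contradiction.

The BMW bases and the operators $(L_j-1)/(q-q^{-1})$ are defined over $\mathbb Z[q^{\pm1},r^{\pm1},\delta]$, where §§3–5 apply unchanged. They specialise to the Brauer ones at $q=r=1$, so the failure occurs in the BMW case too.

## Appendix B. A single generator for $N^\mu$

Our definition of $N^\mu$ is that of [E, §9]. In the BMW case, [E, §5] uses only the generator $\bar m_\lambda d_\mu^\lambda$. We check that this gives the same module.

Let $\lambda$ have $l\ge1$ rows, and put $a_i=\lambda_1+\dots+\lambda_i$. The formula for $d$ makes sense for deleting the last box of any row $i\le l$. If $f>0$, it also makes sense for appending a box to any row $i\le l+1$. Call the resulting vectors $v_\lambda d$ respectively $p_i$ and $p_i'$, and let $U_i$ be the element $U$ used in $p_i'$. It suffices to show that each term of

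$$p_l,\dots,p_1,p_1',\dots,p_{l+1}'$$

lies in the $B_{n-1}$-module generated by the next. Put

$$Q_i=\sum_{j=a_{i-1}+1}^{a_i+1}q^{a_i+1-j}\,T_{a_i}T_{a_i-1}\cdots T_j,\qquad\text{so that}\qquad U_i^*=T_k\cdots T_{a_i+1}Q_i.$$

For $i<l$, the element $x_\lambda Q_i$ is a left multiple of $x_\kappa$, where the composition $\kappa$ is obtained by moving a box from row $i+1$ to row $i$. The vanishing argument of Lemma 2 applies to compositions, so $z_\lambda Q_i=0$.

1. Multiply this relation on the right by $T_{a_i+1}\cdots T_{k-1}c_\lambda$. The term $j=a_i+1$ gives $q^{\lambda_{i+1}-1}p_{i+1}$, and the other terms lie in $p_iB_{n-1}$.

2. The element $Q_i$ commutes with every term of $U_{i+1}^*$ except the longest. Hence $p_{i+1}'(1_{2f-2}\sqcup Q_i)=q^{\lambda_{i+1}}p_i'$.

3. The element $T_1-q$ commutes with every term of $U_1^*$ except the two longest. If such terms exist, then $z_\lambda(T_1-q)=0$. Also $(1+qT_1)(T_1-q)=(1-q^2)r^{-1}E_1$. So $p_1'(T_{2f-1}-q)$ is a unit times $z_\lambda T_1^{-1}\cdots T_{k-1}^{-1}c_\lambda$. Multiplying the latter by $L_n$, which acts as $\omega_\lambda Z_{n-1}^{-1}$, gives $z_\lambda T_1\cdots T_{k-1}c_\lambda=q^{\lambda_1-1}p_1$.
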